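\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\wt}{wt}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title[Degree growth of differential-difference equations]{Degree growth of five-point and Lotka--Volterra differential-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all 31 Volterra-like five-point equations of Garifullin, Yamilov and Levi have vanishing algebraic entropy, for all values of their parameters. The growth is exactly quadratic, except for two linearisable equations where it is at most linear. The result includes the discrete Kaup--Kupershmidt equation, which we show to be bi-rational modulo changes of sign. We also prove a converse at every order: a Lotka--Volterra lattice has vanishing entropy if and only if it is a Bogoyavlensky lattice, and then we give its degrees in closed form.
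\end{abstract}

\maketitle

\section{Introduction}

A differential-difference equation is usually called integrable when it has a Lax pair or generalised symmetries. If it can be solved rationally for its extreme shifts, there is a second test. One iterates it in the discrete variable and measures the growth of the degrees. The exponential rate of this growth is the \emph{algebraic entropy} \cite{BV,TRGO,DV}, and integrable equations are expected to be those for which it vanishes.

Garifullin, Yamilov and Levi \cite{GYL1,GYL2} used generalised symmetries to classify the equations
\begin{equation}\label{eq:gen}
\dot u_0=A\,u_2+B\,u_{-2}+C,
\end{equation}
where $u_k$ stands for $u_{n+k}(t)$ and $A,B,C$ depend on $u_1,u_0,u_{-1}$. We list the right-hand sides of their 31 equations, with the grouping and labels of \cite{G}. The shift is denoted by $T$.

\smallskip\noindent\textbf{List 1.} Relatives of the double Volterra equation:
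\begin{gather*}
u_0(u_2-u_{-2}),\tag{E.1}\\
u_0^2(u_2-u_{-2}),\tag{E.2}\\
(u_0^2+u_0)(u_2-u_{-2}),\tag{E.3}\\
(u_2+u_1)(u_0+u_{-1})-(u_1+u_0)(u_{-1}+u_{-2}),\tag{E.4}\\
(u_2-u_1+a)(u_0-u_{-1}+a)+(u_1-u_0+a)(u_{-1}-u_{-2}+a)+b,\tag{E.5}\\
u_2u_1u_0(u_0u_{-1}+1)-(u_1u_0+1)u_0u_{-1}u_{-2}+u_0^2(u_{-1}-u_1),\tag{E.6}\\
u_0[u_1(u_2-u_0)+u_{-1}(u_0-u_{-2})],\tag{E.1$'$}\\
u_1u_0^2u_{-1}(u_2-u_{-2}).\tag{E.2$'$}
\end{gather*}
\textbf{List 2.} Linearisable equations, with $a\ne0$, and in E.7 with $(a+1)d=bc$ and $v_0=u_1+au_0+b$:
\begin{gather*}
(T-a)(v_0v_{-2}/v_{-1}+v_{-1})+cu_0+d,\tag{E.7}\\
u_2u_0/u_1+u_1-a^2(u_{-1}+u_0u_{-2}/u_{-1})+cu_0.\tag{E.8}
\end{gather*}
\textbf{List 3.} Relatives of the second Volterra flow, with $U_k=u_k^2-a^2$:
\begin{gather*}
u_0[u_1(u_2+u_1+u_0+c)-u_{-1}(u_0+u_{-1}+u_{-2}+c)],\tag{E.3$'$}\\
U_0[U_1(u_2+u_0)-U_{-1}(u_0+u_{-2})+c(u_1-u_{-1})],\tag{E.4$'$}\\
(u_1-u_0+a)(u_0-u_{-1}+a)(u_2-u_{-2}+4a+c)+b,\tag{E.5$'$}\\
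u_0[u_1(u_2-u_1+u_0)-u_{-1}(u_0-u_{-1}+u_{-2})],\tag{E.6$'$}\\
U_0[U_1(u_2-u_0)+U_{-1}(u_0-u_{-2})],\tag{E.7$'$}\\
(u_1+u_0)(u_0+u_{-1})(u_2-u_{-2}).\tag{E.8$'$}
\end{gather*}
\textbf{List 4.} Equations of relativistic Toda type:
\begin{gather*}
(u_0-1)\Big(\frac{u_2(u_1-1)u_0}{u_1}-\frac{u_0(u_{-1}-1)u_{-2}}{u_{-1}}-u_1+u_{-1}\Big),\tag{E.9}\\
\begin{gathered}
\frac{u_2u_1^2u_0^2(u_0u_{-1}+1)}{u_1u_0+1}-\frac{(u_1u_0+1)u_0^2u_{-1}^2u_{-2}}{u_0u_{-1}+1}\\
-\frac{(u_1-u_{-1})(2u_1u_0u_{-1}+u_1+u_{-1})u_0^3}{(u_1u_0+1)(u_0u_{-1}+1)},
\end{gathered}\tag{E.10}\\
(u_1u_0-1)(u_0u_{-1}-1)(u_2-u_{-2}).\tag{E.13$'$}
\end{gather*}
\textbf{List 5.} Relatives of the Itoh--Narita--Bogoyavlensky equation, with $\Delta_k=u_{k+1}-u_k+a$:
\begin{gather*}
u_0(u_2+u_1-u_{-1}-u_{-2}),\tag{E.11}\\
\Delta_1\Delta_{-1}+\Delta_0\Delta_{-2}+\Delta_0\Delta_{-1}+b,\tag{E.12}\\
(u_0^2+au_0)(u_2u_1-u_{-1}u_{-2}),\tag{E.13}\\
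(u_1-u_0)(u_0-u_{-1})(u_2/u_1-u_{-2}/u_{-1}),\tag{E.14}\\
u_0(u_2u_1-u_{-1}u_{-2}),\tag{E.9$'$}\\
\Delta_0\Delta_{-1}(\Delta_1+\Delta_{-2})+b,\tag{E.10$'$}\\
u_0(u_1u_0-a)(u_0u_{-1}-a)(u_2u_1-u_{-1}u_{-2}),\tag{E.11$'$}\\
(u_1+u_0)(u_0+u_{-1})(u_2+u_1-u_{-1}-u_{-2}).\tag{E.12$'$}
\end{gather*}
\textbf{List 6.} The discrete Sawada--Kotera equation, its relatives, and the discrete Kaup--Kupershmidt equation E.17, in which $w_k=\sqrt{1+u_k^2}$:
\begin{gather*}
u_0^2(u_2u_1-u_{-1}u_{-2})-u_0(u_1-u_{-1}),\tag{E.15}\\
(u_0+1)\Big[\frac{u_2u_0(u_1+1)^2}{u_1}-\frac{u_{-2}u_0(u_{-1}+1)^2}{u_{-1}}+(1+2u_0)(u_1-u_{-1})\Big],\tag{E.16}\\
(1+u_0^2)(u_2w_1-u_{-2}w_{-1}),\tag{E.17}\\
u_1u_0^3u_{-1}(u_2u_1-u_{-1}u_{-2})-u_0^2(u_1-u_{-1}).\tag{E.14$'$}
\end{gather*}
Following \cite{G}, we also consider
\begin{equation}\label{eq:extra}
\dot u_0=(u_2-u_0)(u_1-u_{-1})(u_0-u_{-2}).
\end{equation}

Gubbiotti \cite{G} computed finitely many iterates of these equations from special initial data and fitted rational generating functions to the degrees. The fits indicate quadratic growth, and linear growth in List 2. Equation E.17 was left out because it is not bi-rational. Marin and Carstea \cite{MC} later found singularity patterns for equations of Sawada--Kotera type and estimated their entropy by the express method \cite{RGWM}. Neither approach proves a bound for all iterates, and neither shows that vanishing entropy forces integrability.

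Except for E.17, each $u_n$ is a rational function of $u_{-2},\dots,u_1$ and their derivatives. Let $d(u_n)$ be the larger of the total degrees of its numerator and denominator. The degree of the $N$th iterate is
\[
d_N=\max\{d(u_n):N-2\le n\le N+1\},
\]
and the entropy is $\limsup N^{-1}\log d_N$. Reversing $n$ preserves each family up to a rescaling of $u$ and $t$, so we iterate forwards only. We write $f\asymp g$ when $f/g$ stays between two positive constants.

\begin{theorem}\label{th:main}
For all values of the parameters, every equation of Lists 1--6 has vanishing entropy. More precisely:
\begin{enumerate}
\item $d_N\asymp N^2$ for the 28 bi-rational equations of Lists 1 and 3--6.
\item $d_N=O(N)$ for List 2, and $d_N=O(N^2)$ for \eqref{eq:extra}.
\item For E.17 and any choice of the square roots, $u_n^2$ is a rational function of $u_{-1}$, $u_0$, $w_0u_1$, $w_{-1}u_{-2}$ and their derivatives. If the two products and their derivatives are given degree two, then $u_n^2$ has degree $n^2+n+2$ for all $n\ge0$.
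\end{enumerate}
\end{theorem}

The second result holds at every order and includes the converse implication.

\begin{theorem}\label{th:LV}
Let $p,q\ge1$, $c_j\in\C$, $c_p=1$ and $c_{-q}\neq0$. The Lotka--Volterra lattice
\begin{equation}\label{eq:LV}
\dot u_n=u_n\sum_{j=-q}^{p}c_ju_{n+j},
\end{equation}
with initial data $u_{-q},\dots,u_{p-1}$, has vanishing entropy if and only if, for some divisor $s$ of $p$, it is the Bogoyavlensky lattice
\begin{equation}\label{eq:Bog}
\dot u_n=u_n\sum_{j=1}^{p/s}(u_{n+sj}-u_{n-sj}).
\end{equation}
In that case
\begin{equation}\label{eq:gf}
\sum_{n\ge0}d(u_n)z^n=\frac{1+z^{2p+s}}{(1-z)(1-z^p)(1-z^{p+s})}.
\end{equation}
In all other cases $d(u_n)$ grows exponentially.
\end{theorem}

The lattices \eqref{eq:Bog} are integrable \cite{B}. For $p=2$ they are E.1 and E.11, and \eqref{eq:gf} gives the sequences found for them in \cite{G}.

The idea of reading degrees from singularity patterns is due to Halburd \cite{H}; see \cite{M} for a rigorous version for lattice equations. Our use of localisation follows work on the Laurent and coprimeness properties \cite{FZ,KMMT}. The patterns of the Volterra equation and of E.15 are known \cite{MC}. The substitutions between the equations are taken or adapted from \cite{GYL0,GYL1,GYL2,A}, and the linear systems we use are of the familiar Lax type.

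Section \ref{sec:ent} develops the tools, Section \ref{sec:res} proves the two theorems, and Section \ref{sec:disc} discusses them. We first record why E.17 can be treated at all.

\begin{proposition}\label{pr:KK}
For a solution of E.17, the functions $y_n=1+u_n^2$ and $\sigma_n=2u_{n-1}w_nu_{n+1}$ satisfy the bi-rational system
\begin{equation}\label{eq:KK}
\sigma_{n+1}-\sigma_{n-1}=\dot y_n/y_n,\qquad 4(y_{n+1}-1)\,y_n\,(y_{n-1}-1)=\sigma_n^2 .
\end{equation}
\end{proposition}
\begin{proof}
Multiply E.17 by $2u_0/y_0$, and square the definition of $\sigma_n$.
\end{proof}

The functions $y_n,\sigma_n$ are invariant under $u_n\mapsto\epsilon_nu_n$, $w_n\mapsto\epsilon_{n-1}\epsilon_{n+1}w_n$ with arbitrary signs $\epsilon_n$. So the branching of E.17 affects only the signs of the iterates.

\section{Algebraic entropy}\label{sec:ent}

\subsection{Weighted degrees}
Put $D=d/dt$, and let $\C\{x_1,\dots,x_r\}$ be the polynomial ring in the $D^kx_i$. A \emph{model} of a differential field $K$ is a polynomial ring
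\[
\cP=\C[z_1,\dots,z_l]\{x_1,\dots,x_r\}
\]
with fraction field $K$. The $Dz_j$ may be any elements of $K$. We give the $z_j$ and $x_i$ positive integer weights and put $\wt D^kx_i=\wt x_i+kh$, with $h\ge1$.

For $f\in K$ in lowest terms, $\delta(f)$ is the larger of the weighted degrees of the numerator and denominator, and $\wt f$ is their difference. The total degree never exceeds $\delta$. We define $\delta_N$ as we defined $d_N$.

\begin{lemma}\label{le:inv}
Let $K\subset K'$ be differential fields with models. Then $\delta'(f)=O(\delta(f))$ uniformly for $f\in K$. If $K'$ is purely transcendental of finite degree over $K$, then $\delta'(f)\asymp\delta(f)$ for non-constant $f\in K$.
\end{lemma}
\begin{proof}
Let $Q\in\cP'$ be a common denominator of the $x_i$, the $z_j$ and the $Dz'_j$. By induction, $D^kx_i=P_{ik}/Q^{2k+1}$ with $\wt P_{ik}=O(k+1)$. Since $D^kx_i$ has weight at least $k+1$ in $\cP$, a polynomial of weight $\delta$ becomes a polynomial of weight $O(\delta)$ divided by $Q^{2\delta}$. This is the first claim.

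For the second, adjoin the new generators to $\cP$. This is another model of $K'$, in which $\delta(f)$ is unchanged. Apply the first claim to the two models of $K'$.
\end{proof}

The \emph{field} of a bi-rational equation is $\C(u_n:n\in\Z)$. Suppose a substitution $v_0=\phi(u_i,\dots,u_j)$ is a M\"obius function of $u_i$ and of $u_j$. Then the field of $u$ is purely transcendental of degree $j-i$ over the field of $v$, so Lemma \ref{le:inv} applies. All substitutions between the rational equations below have this form.

\begin{remark}
If the initial data are rational functions of $t$ with a common denominator $Q$, their $k$th derivatives have denominator $Q^{k+1}$. Hence, whenever the iteration is defined, the degree of $u_n$ in $t$ is $O(\delta(u_n))$. Our upper bounds therefore also cover the initial data used in \cite{G}.
\end{remark}

The next lemma takes us back from $\delta$ to the total degree.

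\begin{lemma}\label{le:total}
Consider $\dot u_0=Au_p+F$, where $A,F$ are rational in $u_{-q},\dots,u_{p-1}$ and $h\ge1$. Put $A^\epsilon=\epsilon^hA(u/\epsilon)$ and $F^\epsilon=\epsilon^{h+1}F(u/\epsilon)$. Suppose that for some $\omega\ne0$ both are regular at $\epsilon=0$, $u_j=\omega^j$, and that there $A^\epsilon\ne0$ and $A^\epsilon u_p+F^\epsilon=0$. Then $d(u_n)=\delta(u_n)$ for $n\ge0$, with the weights $\wt D^ku_j=1+kh$.
\end{lemma}
\begin{proof}
The equation $\dot u_0=A^\epsilon u_p+F^\epsilon$ is homogeneous if $\epsilon$ has weight one. Consider the point where $\epsilon=0$, the initial values are $\omega^j$, and all derivatives vanish. The derivative of any function regular at this point vanishes there. By induction, every $u_n$ is regular there, with value $\omega^n$.

So the numerator and denominator of $u_n$ are homogeneous and do not vanish at this point. Each therefore contains a monomial free of $\epsilon$ and of derivatives. Setting $\epsilon=1$ keeps them coprime, and their total and weighted degrees agree.
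\end{proof}

\subsection{Chains and singularity patterns}
Let $R$ be a model with $DR\subset R$, let $T$ be an automorphism of its fraction field $K$ commuting with $D$, and let $y\in R$. Put $R_n=T^nR$ and $y_n=T^ny$. We call these data a \emph{chain} if:
\begin{itemize}
\item[(C1)] $y_0$ is prime in $R_0$ and in $R_1$, it does not divide $Dy_0$ in $R_0$, and $R_0[1/y_0]=R_1[1/y_0]$;
\item[(C2)] $T$ preserves $\wt$;
\item[(C3)] some ring containing all the $R_n$ has a homomorphism to $\C$ that kills $y_0$ and no other $y_n$.
\end{itemize}
For E.17 only, $R$ will be the ring of invariants of a finite group of sign changes in a model, where no non-trivial element fixes a hypersurface. Then $R$ is still a Krull domain, and its primes of height one correspond to orbits of irreducible polynomials. The equation of such a prime is the product over the orbit, and the next two proofs apply unchanged.

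Let $\nu$ be the valuation of the prime $y_0$ of $R_0$. The \emph{pattern} of the chain is
\[
m_n=\nu(y_n),\qquad M(z)=\sum_{n\ge0}m_nz^n .
\]
Taylor expansion along $y_0=0$ turns the elements of $K$ into Laurent series in $t$, and $\nu$ becomes the order at $t=0$. The values of the variables at $t=0$ are independent, apart from the relation $y_0=0$.

\begin{proposition}\label{pr:exact}
We have $m_n=0$ for $n<0$, and $\nu\ge0$ on $R_n$ for $n\le0$. The valuations $\nu_j=\nu\circ T^{-j}$, $j\ge0$, belong to distinct primes of height one of $R$. If $\tau_j$ are their equations and $W_j=\wt\tau_j$, then for $n\geq0$
\begin{equation}\label{eq:tau}
y_n=\mathrm{const}\cdot\prod_{j=0}^n\tau_j^{\,m_{n-j}},\qquad \sum_{j\ge0}W_jz^j=\frac{\wt y}{(1-z)M(z)} .
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathfrak m$ be the kernel in $R_0$ of the homomorphism in (C3). By (C1), $y_{n-1}\in R_n$ and $R_{n-1}\subset R_n[1/y_{n-1}]$. Descending from $n=0$, we find that for $n<0$ the local ring $(R_0)_{\mathfrak m}$ contains $R_n$ and has $y_n$ as a unit. Since $y_0\in\mathfrak m$, this local ring lies in the valuation ring of $\nu$. This proves the first statement.

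By (C1), inverting $y_0,\dots,y_{j-1}$ in $R_0$ or in $R_j$ gives the same ring. These elements are units for $\nu_j$, which belongs to the prime $y_j$ of $R_j$. So $\nu_j$ belongs to a prime of height one of $R_0$. These primes are distinct, because $\nu_j(y_j)=1$ and $\nu_i(y_j)=0$ for $i>j$.

Conversely, take a prime of height one of $R_0$ at which some $y_j$, $j\ge0$, is not a unit, and choose $j$ minimal. The same localisation turns it into a prime of height one of $R_j$ containing $y_j$. Its valuation is therefore $\nu_j$. This gives the factorisation of $y_n$. Taking weights and using (C2) gives $\sum_jm_{n-j}W_j=\wt y$.
\end{proof}

We call a chain \emph{confined} if $m_n=0$ and $\nu\ge0$ on $R_n$ for all large $n$. This asks that no singularity ever reappears. For reversible chains a finite computation is enough.

\begin{lemma}\label{le:conf}
Suppose an automorphism $\iota$ of $K$ satisfies $\iota y_n=y_{-n}$ and $\iota R_n=R_{1-n}$. If $m_j=m_{k-j}$ for $0\le j\le k$ and $\nu\ge0$ on $R_{k+1}$, then $m_n=0$ and $\nu\ge0$ on $R_n$ for all $n>k$.
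\end{lemma}
\begin{proof}
The valuation $\mu=\nu\circ\iota\circ T^{-k}$ belongs to the prime $y_k$ of $R_{k+1}$. It satisfies $\mu(y_j)=m_{k-j}$. It is non-negative on $R_0$ by hypothesis, and on $R_n$ for $n>k$ by Proposition \ref{pr:exact}. So it suffices to prove $\mu=\nu$.

Put $b_j=y_jy_0^{-m_j}$ and $S_j=R_0[1/b_1,\dots,1/b_j]$. For $j\le k$, the element $b_j$ is a unit for both $\nu$ and $\mu$. Inductively, $S_{j-1}$ is a localisation of $R_0$ in which $y_0$ is prime, and $R_j\subset S_{j-1}[1/y_0]$. As $\nu(b_j)=0$, we get $b_j\in S_{j-1}$, which continues the induction. In the same way, $\nu\ge0$ on $R_{k+1}$ gives $R_{k+1}\subset S_k$.

Now $\mu\ge0$ on $S_k$. The localisation of $S_k$ at the centre of $\mu$ contains $(R_{k+1})_{(y_k)}$, so it is the valuation ring of $\mu$. Hence the centre has height one. It contains the prime $y_0$, and so $\mu=\nu$.
\end{proof}

\subsection{Transfer along substitutions}
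Take a confined chain in which $R$ is a model and $W_j\asymp j^2$. Let $\cA=R[y_n^{-1}:n\in\Z]$. This ring contains every $R_n$ and is stable under $T^{\pm1}$ and $D$. Let $K'$ be a purely transcendental extension of $K$ of finite degree, to which $T$ and $D$ extend and still commute.

We call $x\in K'$ \emph{finite} if it lies in a finitely generated $\cA$-submodule of $K'$ stable under $T^{\pm1}$ and $D$. Finite elements form a ring containing $\cA$ and stable under $T^{\pm1}$. There are two immediate criteria.
\begin{itemize}
\item[(F1)] $x$ is finite if its shifts satisfy a linear recurrence over $\cA$ whose extreme coefficients are units, and $Dx$ is an $\cA$-linear combination of these shifts.
\item[(F2)] $x$ is finite if $Dx$ and $T^sx\pm x$ are finite, for some $s\ge1$ and one choice of sign.
\end{itemize}

\begin{lemma}\label{le:fin}
If $x$ is finite, then $\delta(T^nx)=O(n^2)$.
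\end{lemma}
\begin{proof}
Work in the model $R[z_1,\dots,z_l]$ of $K'$. Let $Y$ be a column of generators of the module, one of which is $x$. Then $Y_n=T^nY$ satisfies
\[
Y_{n+1}=L_nY_n,\qquad DY_n=\Lambda_nY_n,
\]
where $L_n,\Lambda_n$ are the shifts of two matrices over $\cA$. For some $r$, their entries lie in $R_n[y_{n+i}^{-1}:|i|\le r]$. So for $n\ge r$ they have poles only along the $\tau_j$. Their order along $\tau_j$ depends only on $n-j$. By confinement and Proposition \ref{pr:exact}, it is non-negative when $|n-j|$ exceeds some $r'$.

It follows that $L_{n-1}\cdots L_r$ has poles only along the $\tau_j$, of order at most a constant $e$ independent of $n$ and $j$. By (C2), its entries have $\wt\le O(n)$.

Let $Q$ be a common denominator of $Y_r$ and of the $Dz_i$. Suppose $\tau_j\nmid Q$ and $|n-j|>r'$. The local ring at $\tau_j$ is stable under $D$, and its uniformiser $y_j$ has a unit as derivative. So $D$ raises the order of any pole along $\tau_j$, whereas $\Lambda_n$ does not. Hence $Y_n$ has no pole along $\tau_j$.

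The denominator of $Y_n$ therefore divides
\[
Q\prod_{\tau_j\mid Q}\tau_j^{\,e}\prod_{|j-n|\le r'}\tau_j^{\,e},
\]
which has weight $O(n^2)$. The numerators exceed the denominator in weight by at most $O(n)$.
\end{proof}

\begin{corollary}\label{co:tr}
Suppose $K'$ is also purely transcendental of finite degree over the field of an equation \eqref{eq:gen}, compatibly with $T$ and $D$. If $u_0$ is a quotient of finite elements, then $\delta_N=O(N^2)$. If moreover $y_0$ is a rational function of four consecutive $u_j$, then $\delta_N\asymp N^2$.
\end{corollary}
\begin{proof}
Combine Lemmas \ref{le:inv} and \ref{le:fin}. For the lower bound, use $\delta(y_n)\ge W_n$.
\end{proof}

\section{Results}\label{sec:res}

\subsection{Lotka--Volterra lattices}
We prove Theorem \ref{th:LV}. Equation \eqref{eq:LV} is a homogeneous chain with $R=\C\{u_{-q},\dots,u_{p-1}\}$, $y=u_0$ and $\wt D^ku_j=k+1$. For (C3), evaluate $\C[u_n:n\in\Z]$ at a sequence vanishing only at $n=0$. Lemma \ref{le:total} applies with $\omega$ any root of $\sum c_j\omega^j$. So $d(u_n)=\delta(u_n)\ge W_n$.

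\emph{An inequality for the pattern.} Write $N\ge1$ as $i+kp$ with $0\le i<p$, and let $\partial$ be the partial derivative with respect to $D^ku_i$. By induction, $u_n$ involves $D^lu_j$ with $0\le j<p$ only if $j+lp\le n$. The equation then gives
\[
\partial u_N=(u_iu_{i+p}\cdots u_{N-p})^{-1}.
\]
Since $\partial u_0=0$, the derivation $\partial$ does not lower $\nu$. Hence
\begin{equation}\label{eq:ineq}
m_N+m_{N-p}+m_{N-2p}+\dots+m_i\le0\qquad(N\ge1).
\end{equation}
Equivalently, $M(z)=(1-z^p)(1-E(z))$, where $E(0)=0$ and $E$ has non-negative integer coefficients.

Suppose these coefficients have sum at least two. By \eqref{eq:tau}, $\sum W_nz^n$ then dominates coefficientwise a series $1/\big((1-z)(1-z^i-z^j)\big)$ with $i,j\geq1$. The growth is exponential. It remains to study $E=0$ and $E=z^N$.

\emph{Residues.} A logarithmic derivative has at most a simple pole, so by induction the same holds for every $u_n$. Let $r_n$ be the residue of $u_n$ and $b_n$ its constant term. Then $r_n=0$ for $n<p$, $r_p=1$, and $r_n\ne0$ exactly when $m_n=-1$. Taking residues in the equation for $\dot u_n/u_n$ gives
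\begin{equation}\label{eq:res}
M(z)=\chi(z)\sum_{n\ge0}r_{n+p}z^n,\qquad \chi(z)=\sum_{i=0}^{p+q}c_{p-i}z^i .
\end{equation}
If $E=0$, the only pole is at $n=p$, so $\chi=1-z^p$. This contradicts $q\ge1$.

Let $E=z^N$. Since $m_n=0$ for $0<n<p$ and $m_p=-1$, we have $N=p+s$ with $s\ge1$. The poles are at $p$ and $p+s$. With $r=r_{p+s}\ne0$,
\begin{equation}\label{eq:chi}
(1+rz^s)\chi(z)=(1-z^p)(1-z^{p+s}).
\end{equation}
Put $\zeta=-1/r$ and $p=ks+g$ with $0\le g<s$. Modulo $z^s-\zeta$, the right-hand side is
\[
1-\zeta^k(1+\zeta)z^g+\zeta^{2k+1}z^{2g}.
\]
If $g>0$, its vanishing forces $\zeta=-1$ and $2g=s$, and then it equals $2$. So $s$ divides $p$, and $\chi$ is a polynomial in $z^s$. The lattice splits into $s$ independent copies, and we may assume $s=1$.

\emph{Constant terms.} At $n=p$ and $n=p+1$ the equation gives
\[
b_p=\sum_ic_{p-i}b_{2p-i},\qquad b_{p+1}/r=\sum_ic_{p-i}b_{2p+1-i}.
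\]
Add $r$ times the first relation to the second, and use \eqref{eq:chi} and $b_0=0$. The result is
\begin{equation}\label{eq:b}
b_{2p+1}=(1+r)(b_p+b_{p+1}/r).
\end{equation}
Since $m_{2p+1}=1$, this must vanish.

For $p\ge2$ the second factor is non-zero, because $b_{p+1}$ contains $\dot u_1/u_1$ and $b_p$ does not. For $p=1$, \eqref{eq:chi} allows only $r=\pm1$. If $r=1$, then $\chi=(1-z)^2$ and $b_2=3b_1$, so $b_3=8b_1\ne0$. Thus $r=-1$ in all cases, and \eqref{eq:chi} says that the lattice is \eqref{eq:Bog}.

\emph{The Bogoyavlensky lattice.} Conversely, let $s=1$ and $\chi=M^*/(1-z)$, where
\[
M^*=\sum m_n^*z^n=(1-z^p)(1-z^{p+1}).
\]
Assume $m_n=m_n^*$ for $n<N$. By \eqref{eq:res}, the residues up to index $N+p-1$ are $r_p=1$, $r_{p+1}=-1$ and zero otherwise. This gives $m_N=-1$ for $N=p,p+1$.

For every other $N\geq1$ we get $m_N\ge0$, while \eqref{eq:ineq} gives $m_N\le m_N^*$. The only undecided case is $N=2p+1$. There \eqref{eq:b} holds with $r=-1$, so $m_N=1$.

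Hence $M=M^*$, and for general $s$ we have $M=(1-z^p)(1-z^{p+s})$. The chain is confined and $W_j\asymp j^2$. With $\tau_j=1$ for $j<0$,
\[
u_n=\mathrm{const}\cdot\frac{\tau_n\tau_{n-2p-s}}{\tau_{n-p}\tau_{n-p-s}}
\]
in lowest terms. So $d(u_n)=W_n+W_{n-2p-s}$, which is \eqref{eq:gf}. \qed

\subsection{Plan of the proof of Theorem \ref{th:main}}\label{ss:plan}
Lemma \ref{le:total} applies to the 28 equations of part (1), with $h+1$ the degree of the right-hand side. One takes
\begin{itemize}
\item $\omega=\sqrt{-1}$ for E.5;
\item $\omega=e^{2\pi\sqrt{-1}/3}$ for E.12;
\item $\omega=-1$ for E.5$'$, E.10$'$ and E.14;
\item $\omega=1$ for the others.
\end{itemize}
So it suffices to prove $\delta_N\asymp N^2$. We apply Corollary \ref{co:tr} over one key chain in each list, whose solution is then denoted by $v_n$. The field $K'$ is obtained by adjoining the auxiliary variables named in each case. The identities between the equations follow by direct substitution.

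For Lists 1 and 5 the key chains are E.1 and E.11, treated above. The equations E.3$'$, E.13$'$, E.15 and E.17 will be written as chains with
\[
Dy_n/y_n=\sigma_{n+1}-\sigma_{n-1},\qquad \sigma_{-1},\sigma_0\in R .
\]
The axioms are checked in the same way in all four cases.
\begin{itemize}
\item The variables of order at most $k$ are algebraically independent. They generate the same field as equally many consecutive $u_n$, up to an algebraic extension for E.17.
\item The formulae given for $T$ show that $R_1\subset R_0[1/y_0]$. The reflection $\iota\colon u_n\mapsto u_{-n}$, or $u_n\mapsto u_{1-n}$ for E.13$'$, reverses $D$ and exchanges $R_0$ and $R_1$. This gives (C1).
\item Dropping the terms of lower weight in those formulae leaves an invertible homogeneous substitution. So leading terms cannot cancel, which gives (C2).
\item Every $R_n$ consists of polynomials in the $u_j$, and in the $w_j$ for E.17. Evaluating at a sequence where only $y_0$ vanishes gives (C3).
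\end{itemize}
In each case we show that $(m_0,m_1,m_2,m_3)=(1,-1,-1,1)$ and that $R_4$ is regular at $t=0$. By Lemma \ref{le:conf} the chain is then confined, with $M=(1-z)(1-z^2)$. By \eqref{eq:tau}, $W_j\asymp j^2$ and
\begin{equation}\label{eq:quad}
\delta(y_n)=W_n+W_{n-3}=\tfrac12(n^2+n+2)\wt y .
\end{equation}
We always have $\sigma_1=1/t+O(1)$. As $m_1$, $m_2$, $m_3$ are established in turn, we also obtain that $\sigma_2=-1/t+O(1)$ and that
\[
\sigma_3=\sigma_{-1}+D\log(y_0y_2),\qquad \sigma_4=\sigma_0+D\log(y_1y_3)
\]
are regular.

\subsection{List 1}
Here $v$ solves E.1.

\subsubsection*{Equations E.4 and E.5}
For E.4 take $v_0=u_1+u_0$, so that $\dot u_0=v_1v_{-1}-v_0v_{-2}$. For E.5 take $v_0=u_1-u_0+a$, so that $\dot u_0=v_1v_{-1}+v_0v_{-2}+b$. In both cases $u_0$ is finite by (F2).

\subsubsection*{Equations E.1$'$ and E.2$'$}
For E.1$'$ take $v_0=u_1u_0$. Then $\dot u_0/u_0=v_1-v_0+v_{-1}-v_{-2}$ and $u_2/u_0=v_1/v_0$. For E.2$'$ take $v_0=u_2u_1u_0u_{-1}$. Then $\dot u_0/u_0=v_0-v_{-1}$ and $u_4/u_0=v_2/v_1$. In both cases (F1) applies.

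\subsubsection*{Equations E.2, E.3 and E.6}
The system
\[
v_n\psi_{n+4}=\psi_n+a\psi_{n+2},\qquad \dot\psi_n=-v_{n-2}\psi_n-a\psi_{n-2}
\]
makes $\psi_n$ finite by (F1). For $a=0$ and $a=1$, the quotient $u_n=\psi_n/\psi_{n+2}$ solves E.2 and E.3 respectively, with $v_0=(u_0+a)u_2$. For $a=1$, the quotient $u_n=\psi_n/\psi_{n+1}$ solves E.6, with $v_0=(u_1u_0+1)u_3u_2$.

\subsection{List 2}
If $\dot z_0=z_2-a^2z_{-2}+\frac c2z_0$, then $z_1z_0$ solves E.8. Each $z_n$ is linear in $z_{-2},\dots,z_1$ and their derivatives of order $O(n)$. So Lemma \ref{le:inv} gives $\delta_N=O(N)$ for E.8.

For E.7, the function $v_0=u_1+au_0+b$ solves E.8. Write $v_0=z_1z_0$. Then $u_{n+1}=z_{n+1}z_n-au_n-b$, so $u_n$ is a polynomial of weight $O(n)$ in the model $\C[u_0]\{z_{-2},\dots,z_1\}$. Again $\delta_N=O(N)$.

\subsection{List 3}
\subsubsection*{Equation E.3$'$}
Take $y_n=u_n$, $\sigma_n=u_n(u_{n+1}+u_n+u_{n-1}+c)$ and
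\[
R=\C\{u_{-1},u_0,\sigma_{-1},\sigma_0\},
\]
with weights $1,1,2,2$ and $h=2$. The shift is given by
\[
u_1=\sigma_0/u_0-u_0-u_{-1}-c,\qquad \sigma_1=\sigma_{-1}+\dot u_0/u_0 .
\]
Thus $u_1\sim\kappa/t$, where $\kappa$ is the value of $\sigma_0/\dot u_0$ at $t=0$. The sum $e=u_1+u_2=\sigma_1/u_1-u_0-c$ is regular, so $u_2$ has a simple pole. From $u_2u_3=\sigma_2-u_2(e+c)$ we obtain
\[
\sigma_3-u_2u_3=D\log(u_2/u_1)+e\sigma_1/u_1-\sigma_0-u_0u_2 .
\]
At $t=0$ the right-hand side is $-e/\kappa+e/\kappa-\sigma_0+\sigma_0=0$.

The value of $\sigma_3$ at $t=0$ is $\sigma_{-1}$ plus terms independent of $\sigma_{-1}$, so it is non-zero. Hence $u_3$ has a simple zero, and $u_4=(\sigma_3-u_2u_3)/u_3-u_3-c$ is regular. So $R_4=\C\{u_3,u_4,\sigma_3,\sigma_4\}$ is regular.

\subsubsection*{Equation E.4$'$}
The function $v_0=(u_0+a)(u_1-a)$ solves E.3$'$ with $c$ replaced by $c+4a^2$. We have $u_n=a+\psi_n/\psi_{n+1}$, where
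\begin{align*}
v_n\psi_{n+2}&=\psi_n+2a\psi_{n+1},\\
\dot\psi_{n+1}&=-\big[v_n(v_{n+1}+v_n+v_{n-1}+c)+4a^2(v_n+v_{n-1})\big]\psi_{n+1}\\
&\quad-2a(v_n+v_{n-1}+c)\psi_n .
\end{align*}
By (F1), $\psi_n$ is finite.

\subsubsection*{Equation E.5$'$}
The function $v_0=u_1-u_0+a$ solves E.3$'$, and
\[
\dot u_0=v_0v_{-1}(v_1+v_0+v_{-1}+v_{-2}+c)+b .
\]
So (F2) applies.

\subsubsection*{Equations E.6$'$, E.7$'$ and E.8$'$}
These become special cases of E.3$'$, E.4$'$ and E.5$'$ under $t\mapsto-t$, $u_n\mapsto\epsilon_nu_n$. Here $\epsilon_n=(-1)^{\lfloor n/2\rfloor}$ for E.7$'$, and $\epsilon_n=(-1)^n$ for the other two. Changes of sign do not affect degrees.

\subsection{List 4}
\subsubsection*{Equation E.13$'$}
Take $y_n=u_nu_{n+1}-1$ and $\sigma_n=y_n(u_{n-1}u_{n+2}-1)$. Put $\alpha_n=y_nu_{n+2}$, $\beta_n=y_nu_{n-1}$ and
\[
R=\C[u_0]\{u_{-1},u_1,\alpha_0,\beta_{-1}\},\qquad \dot u_0=y_{-1}\alpha_0-y_0\beta_{-1}.
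\]
The $u_j$ have weight $1$, the variables $\alpha_0,\beta_{-1}$ have weight $3$, and $h=4$. The shift is given by
\[
u_2=\alpha_0/y_0,\qquad \beta_0=y_0u_{-1},\qquad \alpha_1=(\dot u_1+y_1\beta_0)/y_0 .
\]
So $u_2$ and $y_1$ have simple poles. Next, $u_3=u_{-1}+\dot u_1/(u_1\alpha_0-y_0)$ is a unit. Hence $y_2$ has a simple pole, and $u_4=u_0+\dot u_2/(y_1y_2)$ is regular.

The equation at $n=3$ gives
\[
y_1y_3=\sigma_3-u_2\dot u_3/y_2=\sigma_{-1}+D\log(\alpha_0u_3-y_0)-u_2\dot u_3/y_2,
\]
which is regular. At $t=0$ the last two terms do not contain $\beta_{-1}$, because $\dot y_0$ does not. But $\sigma_{-1}=u_1\beta_{-1}-y_{-1}$ does. So $y_1y_3$ is a unit, and $y_3$ has a simple zero.

Finally,
\[
u_5=u_1+\frac{\dot u_3}{y_2y_3},\qquad \beta_3=y_3u_2,\qquad \alpha_4=\frac{\sigma_4+y_4}{u_3}
\]
are regular. So $R_4$ is regular.

\subsubsection*{Equations E.9 and E.10}
Let $v$ solve E.13$'$, with $y_n=v_nv_{n+1}-1$. Then $u_0=y_0+1\in\cA$ solves E.9.

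Equation E.10 reads $\dot u_0/u_0=\sigma_0-\sigma_{-1}$, where $y_0=u_1u_0$ and
\[
\sigma_0=y_0\Big(\frac{(y_1+1)(y_{-1}+1)}{y_0+1}-1\Big).
\]
Since $u_2/u_0=y_1/y_0$, criterion (F1) applies in $K'=K(u_0)$. This field is also obtained from that of E.10 by adjoining $v_0$.

\subsection{List 5}
Here $v$ solves E.11.

\subsubsection*{Equations E.12 and E.9$'$}
For E.12 take $v_0=\Delta_0$ and use (F2). For E.9$'$ take $v_0=u_1u_0$. Then $\dot u_0/u_0=v_1-v_{-2}$ and $u_2/u_0=v_1/v_0$, so (F1) applies.

\subsubsection*{Equations E.10$'$, E.12$'$, \eqref{eq:extra} and E.14}
In the first three cases, take respectively
\[
x_0=\Delta_0,\qquad x_0=u_1+u_0,\qquad x_0=u_1-u_{-1}.
\]
Then $x$ solves E.9$'$, so it is finite, and $v_0=x_1x_0$. In each case $\dot u_0$ is a polynomial in the $x_j$, so (F2) applies.

If $z$ solves \eqref{eq:extra}, then $u_0=z_1z_0$ is finite and solves E.14, with $v_0=(u_1-u_0)(u_0-u_{-1})/u_0$.

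\subsubsection*{Equations E.13 and E.11$'$}
For E.13 take $v_0=(u_0+a)u_1u_2$. Then $u_n=\psi_n/\psi_{n+1}$, where
\[
v_n\psi_{n+3}=\psi_n+a\psi_{n+1},\qquad \dot\psi_n=-(v_{n-1}+v_{n-2})\psi_n-a\psi_{n-2}.
\]
By (F1), $\psi_n$ is finite.

If $u$ solves E.11$'$, then $\bar u_0=u_1u_0-a$ solves E.13. Define $v$ and $\psi$ from $\bar u$, and put $x_0=u_0\bar u_1$. Then $x_1x_0=v_0$ and $\dot x_0/x_0=v_1-v_{-2}$, so $x_0$ is finite. Hence $u_0=x_0\psi_2/\psi_1$ is a quotient of finite elements.

\subsection{List 6}
\subsubsection*{Equation E.15}
Take $y_n=u_n$, $\sigma_n=u_n(u_{n-1}u_{n+1}-1)$, $\rho_n=u_nu_{n+1}$ and
\[
R=\C\{u_{-1},u_0,\rho_{-2},\rho_0\},
\]
with weights $1,1,2,2$ and $h=3$. The shift is given by
\[
u_1=\rho_0/u_0,\qquad \rho_{-1}=u_{-1}u_0,\qquad \rho_1=(\sigma_{-1}+\dot u_0/u_0+u_1)/u_0 .
\]
Put $P=u_0u_2=1+\sigma_1/u_1$ and $Q=u_1u_3=1+\sigma_2/u_2$. Then $u_1\sim\kappa_1/t$ and $u_2\sim\kappa_2/t$, where at $t=0$
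\[
\kappa_1=\frac{\rho_0}{\dot u_0},\qquad \kappa_2=\frac{1+\kappa_1}{\rho_0},\qquad P=1+\frac1{\kappa_1},\qquad Q=1-\frac1{\kappa_2}\ne0 .
\]
So $u_3$ has a simple zero, $\rho_2$ is a unit, and $u_4=(\sigma_3+u_3)/\rho_2$ is regular. It remains to show that $\rho_4=(\sigma_4+u_4)/u_3$ is regular.

Since $\sigma_1$ and $\sigma_2$ have residues $1$ and $-1$, the function $\sigma_1+\sigma_2+D\log(\sigma_2/\sigma_1)$ vanishes at $t=0$. Substitute $\sigma_1=u_1(P-1)$ and $\sigma_2=u_2(Q-1)$ in the logarithm. At $t=0$ this gives
\[
\sigma_0+\sigma_3=\kappa_1\dot P+\kappa_2\dot Q .
\]
With $\dot P=P(\sigma_3-\sigma_{-1})$ and $\dot Q=Q(\sigma_4-\sigma_0)$, it becomes
\[
\kappa_2Q\sigma_4+\kappa_1\sigma_3=\kappa_2\sigma_0+\kappa_1P\sigma_{-1}.
\]
At $t=0$ we have $\sigma_0=u_{-1}\rho_0$ and $\sigma_{-1}=-u_{-1}$, so the right-hand side is zero. Also $\kappa_1\sigma_3=\kappa_1\rho_2u_4=\kappa_2Qu_4$. Hence $\sigma_4+u_4$ vanishes at $t=0$, and $R_4$ is regular.

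\subsubsection*{Equation E.14$'$}
The function $v_0=u_1u_0$ solves E.15, and $\dot u_0/u_0=\sigma_0-\sigma_{-1}$. So (F1) applies.

\subsubsection*{Equation E.16}
We use Adler's substitutions \cite[Section 5]{A}. If $z$ solves
\[
\dot z_0=\frac{(z_1-z_0)(z_0-z_{-1})(z_2-z_{-2})}{(z_2-z_{-1})(z_1-z_{-2})}
\]
and $g_n=z_{n+1}-z_n$, then
\[
v_0=-\frac{g_0}{z_2-z_{-1}}\quad\text{solves E.15},\qquad u_0=\frac{v_0g_1g_{-1}}{g_0^2}-1\quad\text{solves E.16}.
\]
Both are M\"obius functions of $z_2$ and of $z_{-1}$. Since $z_2=z_{-1}+(z_0-z_1)/v_0$ and $\dot z_0=v_0v_{-1}(z_2-z_{-2})$, the element $z_0$ is finite. So $\delta_N=O(N^2)$.

For the lower bound, use the model $R[z_0,g_0,g_1]$ and write $u_n+1=P/Q$ in lowest terms. Then $P,Q$ are quadratic forms in $g_0,g_1$ with coefficients in $R$. Over $K$, the form $P-\lambda Q$ is proportional to
\[
v_ng_{n+1}^2+(1+v_n)g_{n+1}g_n+\lambda g_n^2 .
\]
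Its discriminant is therefore affine in $\lambda$, with root $(1+v_n)^2/(4v_n)$. The coefficients of the discriminant have weight at most $2\delta(u_n+1)$. Hence $\delta(v_n)\le2\delta(u_n+1)$, and $\delta_N\asymp N^2$.

\subsubsection*{Equation E.17}
Take $y_n,\sigma_n$ from Proposition \ref{pr:KK}, and put $\alpha_n=w_nu_{n+1}$, $\beta_n=w_nu_{n-1}$. Let
\[
\cP=\C\{u_{-1},u_0,\alpha_0,\beta_{-1}\},
\]
with weights $1,1,2,2$ and $h=3$. Let $R$ be the subring fixed by the change of sign of the pair $(u_{-1},\alpha_0)$ and by that of the pair $(u_0,\beta_{-1})$. It is generated by the products of two derivatives, of any orders, taken from the same pair.

The ring $R$ contains $\sigma_0=2u_{-1}\alpha_0$ and $\sigma_{-1}=2u_0\beta_{-1}$, and its fraction field is the field of the system \eqref{eq:KK}. The element $y_0$ is prime in $R$, because its two linear factors form one orbit. The shift is given by
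\[
u_1=w_0\,\alpha_0/y_0,\qquad \beta_0=w_0\,u_{-1},\qquad \alpha_1=\beta_{-1}+\dot u_0/y_0 .
\]
The factor $w_0$ appears squared in the invariants, and $\dot w_0/w_0=\dot y_0/(2y_0)$. So $R_1\subset R_0[1/y_0]$, and we have a chain.

Now $y_1=1+\alpha_0^2/y_0$ has a simple pole. Since $u_0^2=-1$ at $t=0$, so does $y_2=1+\sigma_1^2/(4u_0^2y_1)$. By \eqref{eq:KK},
\[
y_3-1=u_0^2\Big(\frac{\sigma_2}{\sigma_1}\Big)^2\,\frac{1-1/y_2}{1-1/y_1}.
\]
This equals $-1$ at $t=0$. Its coefficient of $t$ is $2\sigma_{-1}$ plus terms independent of $\beta_{-1}$. So $y_3$ has a simple zero.

The squares $u_3^2=y_3-1$ and $\beta_3^2=y_3(y_2-1)$ are units. Hence $u_3$ and $\beta_3$ are invertible power series in $t$, after an extension of the constants. Then $u_4=\sigma_3/(2\beta_3)$ and $\alpha_4=\sigma_4/(2u_3)$ are power series too, and $R_4$ is regular.

By \eqref{eq:quad}, $\delta(u_n^2)=\delta(y_n)=n^2+n+2$. Finally, apply the argument of Lemma \ref{le:total} with $y_n=u_n^2+\epsilon^2$, at the point $\epsilon=0$, $u_{-1}=u_0=\alpha_0=\beta_{-1}=1$. There $y_n=1$ and $\sigma_n=2$ for all $n$. So the numerator and denominator of $u_n^2$ contain monomials of top weight without derivatives. Their degrees in the sense of part (3) therefore equal their weighted degrees. This completes the proof of Theorem \ref{th:main}. \qed

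\section{Discussion}\label{sec:disc}

Theorem \ref{th:main} proves the vanishing of the entropy that was inferred in \cite{G}, and extends it to the whole classification. In particular the discrete Kaup--Kupershmidt equation, whose Lax pair was found in \cite{GY}, passes the entropy test. Half the degree of $u_n^2$ is the Volterra sequence $1,2,4,7,11,\dots$. For most of the other equations we determined the order of growth, and we do not claim the individual generating functions fitted in \cite{G}.

The proofs also show why the growth is quadratic throughout. Each key chain has a pattern polynomial with a double zero at $z=1$ and all its other zeros on the unit circle. By Lemma \ref{le:fin}, potentials and Miura transformations cannot raise this rate.

Theorem \ref{th:LV} establishes both directions of the entropy criterion in a family with arbitrarily many parameters. Inequality \eqref{eq:ineq} excludes every intermediate rate of growth, without any assumption of confinement. Among five-point Lotka--Volterra lattices, vanishing entropy selects exactly E.1 and E.11, as the symmetry method does. We have not proved the corresponding converse for the full class \eqref{eq:gen}. The natural next step is an analogue of \eqref{eq:ineq} when $A$ has several independent factors.

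\begin{thebibliography}{99}
\bibitem{A} V.~E. Adler, Integrable M\"obius-invariant evolutionary lattices of second order, \emph{Funct. Anal. Appl.} 50 (2016), 268--280.
\bibitem{BV} M.~P. Bellon and C.-M. Viallet, Algebraic entropy, \emph{Commun. Math. Phys.} 204 (1999), 425--437.
\bibitem{B} O.~I. Bogoyavlensky, Integrable discretizations of the KdV equation, \emph{Phys. Lett. A} 134 (1988), 34--38.
\bibitem{DV} D.~K. Demskoi and C.-M. Viallet, Algebraic entropy for semi-discrete equations, \emph{J. Phys. A} 45 (2012), 352001.
\bibitem{FZ} S. Fomin and A. Zelevinsky, The Laurent phenomenon, \emph{Adv. Appl. Math.} 28 (2002), 119--144.
\bibitem{GY} R.~N. Garifullin and R.~I. Yamilov, On the integrability of a discrete analogue of the Kaup--Kupershmidt equation, arXiv:1612.03652.
\bibitem{GYL0} R.~N. Garifullin, R.~I. Yamilov and D. Levi, Non-invertible transformations of differential-difference equations, \emph{J. Phys. A} 49 (2016), 37LT01.
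\bibitem{GYL1} R.~N. Garifullin, R.~I. Yamilov and D. Levi, Classification of five-point differential-difference equations, \emph{J. Phys. A} 50 (2017), 125201.
\bibitem{GYL2} R.~N. Garifullin, R.~I. Yamilov and D. Levi, Classification of five-point differential-difference equations II, \emph{J. Phys. A} 51 (2018), 065201.
\bibitem{G} G. Gubbiotti, Algebraic entropy of a class of five-point differential-difference equations, arXiv:1903.03745.
\bibitem{H} R.~G. Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, \emph{Proc. R. Soc. A} 473 (2017), 20160831.
\bibitem{KMMT} M. Kanki, J. Mada, T. Mase and T. Tokihiro, Irreducibility and co-primeness as an integrability criterion for discrete equations, arXiv:1405.2229.
\bibitem{MC} A. Marin and A.~S. Carstea, Singularity confinement and proliferation of tau functions for a general differential-difference Sawada--Kotera equation, arXiv:2503.02364.
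\bibitem{M} T. Mase, Exact calculation of degrees for lattice equations: a singularity approach, \emph{Nonlinearity} 39 (2026), 015022.
\bibitem{RGWM} A. Ramani, B. Grammaticos, R. Willox and T. Mase, Calculating algebraic entropies: an express method, arXiv:1611.05111.
\bibitem{TRGO} K.~M. Tamizhmani, A. Ramani, B. Grammaticos and Y. Ohta, Integrability criteria for differential-difference systems: a comparison of singularity confinement and low-growth requirements, \emph{J. Phys. A} 32 (1999), 6679.
\end{thebibliography}

\end{document}
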